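\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=purple,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\BPL}{\mathsf{BPL}}
\newcommand{\BPSPACE}{\mathsf{BPSPACE}}
\newcommand{\LocalRead}{\mathsf{LocalRead}}
\newcommand{\Exec}{\mathbf{Exec}}
\newcommand{\Sampler}{\mathbf{Sampler}}
\newcommand{\nxt}{\mathrm{next}}

\title{A Short Proof that Space Bounded Read-$k$ PTMs\\ Can Be Simulated by Read-Once PTMs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng, Huang, and Wu proved that a read-$k$ probabilistic Turing machine with space $S$ and time $T$ has a read-once simulation with error $\varepsilon$, space $O(k^2(S+\log(n+T))+\log(1/\varepsilon))$, and time $2^{O(k^2(S+\log(n+T)))}/\varepsilon$. In particular, read-$k$ $\BPL$ equals $\BPL$ for constant $k$. We give a much shorter, self-contained proof. It keeps their recursion on checkpoints, but each recursive call returns the next checkpoint, which therefore need not be guessed and verified. The resulting sampler has three steps, and its analysis rests on one cut-and-paste lemma.
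\end{abstract}

\section{Introduction}

A probabilistic Turing machine (PTM) with little work space cannot remember its coin tosses, so it matters whether it may look at them again. For logarithmic space and polynomial time, read-once access to the random tape gives the class $\BPL$, and unrestricted two-way access gives $\mathsf{BP}\cdot\mathsf{L}$. Nisan~\cite{Nis93} compared the two conventions.

In the read-once setting, Nisan's generator~\cite{Nis92} has seed length $O(\log^2 n)$. Saks and Zhou~\cite{SZ99} derandomized $\BPL$ in space $O(\log^{3/2}n)$, and Hoza~\cite{Hoz21} lowered this bound slightly. OpenAI~\cite{Ope26} has announced that $\BPL=\mathsf L$, a result we do not use. Impagliazzo, Nisan, and Wigderson~\cite{INW94} gave a generator for an intermediate model, in which the head moves both ways but visits each random bit only $k$ times. For constant $k$, Cheng and Wu~\cite{CW26} placed the corresponding class in $\mathsf{SC}^2$, and Cheng, Huang, and Wu~\cite{CHW26a} placed it in logspace-uniform $\mathsf{AC}^1$. The latter authors then showed that the class is $\BPL$ itself~\cite{CHW26b}. Theirs is the only earlier proof of this fact that we know, and we work in their model.

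\begin{definition}[Locally Read-$k$ Machine]
Consider a Turing machine with a two-way read-only input tape, a work tape, and a read-only random tape whose cells $1,2,\ldots$ hold independent uniform bits. The random head begins on cell $1$, moves at most one cell per step, and never falls off the tape. There is no other source of randomness. A \emph{visit} is a maximal uninterrupted stay of this head on one cell. The machine is \emph{locally read-$k$} if no cell receives more than $k(n)$ visits, whatever the input of length $n$ and the random bits are.
\end{definition}

As in~\cite{CHW26b}, the output of a machine is read from its halting configuration. Let $\LocalRead_k\text{-}\BPSPACE(S)$ be the class of languages decided with error at most $1/3$ by locally read-$k$ machines in space $O(S)$ and time $2^{O(S)}$. Define $\BPSPACE(S)$ in the same way for read-once machines. For $S=\log n$ these classes are $\LocalRead_k\text{-}\BPL$ and $\BPL$.

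\subsection{Our Results}

Our contribution is a short proof of the main theorem of~\cite{CHW26b}.

\begin{theorem}[Fresh-Coin Simulation]\label{thm:main}
Suppose that $k,T,S:\mathbb N\to\mathbb N_{\ge1}$ are logspace constructible, and that $M$ is a locally read-$k$ machine that always halts within time $O(T)$ and space $O(S)$. Given $0<\varepsilon\le1/2$, there is a read-once PTM $M'$ whose output on each input is within total variation distance $\varepsilon$ of the output of $M$. On inputs of length $n$, whatever its coins are, $M'$ uses
\[
\text{space }\ O\bigl(k^2(S+\log(n+T))+\log(1/\varepsilon)\bigr)
\quad\text{and time }\ \frac1\varepsilon\cdot2^{O(k^2(S+\log(n+T)))}.
\]
\end{theorem}

The proof gives slightly more: in both bounds, $k^2(S+\log(n+T))$ can be replaced by $k^2(S+\log n)+k\log T$. We also recover the main consequence drawn in~\cite{CHW26b}.

\begin{corollary}\label{cor:classes}
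If $k\ge1$ is constant and $S(n)\ge\log n$ is logspace constructible, then $\LocalRead_k\text{-}\BPSPACE(S)=\BPSPACE(S)$. Hence $\LocalRead_k\text{-}\BPL=\BPL$.
\end{corollary}

\subsection{Other Related Models and Techniques}

Machines that make a bounded number of complete passes over the random tape~\cite{DPS11,MPV15} are a special case of the model above. Read-$k$ oblivious branching programs~\cite{GV20} may jump between distant bits, and our argument does not apply to them.

The tools we use are classical. Cutting and pasting computations along crossing sequences is a technique of Hennie~\cite{Hen65}, among others. We use it in the form of the rectangle property of two-party protocols~\cite{KN97}. The running-time analysis balances an event of probability $q$ against $1/q$ repetitions, as is familiar from zero-knowledge simulators~\cite{GK96}.

\section{Technical Overview}

\paragraph{Checkpoints.}
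A \emph{cut} is the boundary between two adjacent random-tape cells. Its \emph{crossing sequence} lists the configurations in which the head crosses it. Suppose we stop the computation as soon as some cut is crossed for the $m$-th time, and call $m$ the \emph{cap}. We show by induction on $m$ that fresh coins suffice to sample \emph{the whole crossing sequence of the cut where the computation stops}. With cap $1$ only one bit is read, while cap $2k+2$ is never reached.

Now raise the cap from $m$ to $m+1$. When a cut is crossed for the $m$-th time, call its crossing sequence $c$ a \emph{checkpoint}. If $m$ is odd, this crossing goes to the right, and any return across the cut ends the computation. So we may discard the cells to its left and keep only $c$. The case of even $m$ is the mirror image.

\paragraph{Replaying a checkpoint.}
Some bits to the right of the checkpoint have been read and forgotten. Given what we have kept, they are uniform among the assignments that reproduce $c$. We therefore run the cap-$m$ sampler on those cells alone, letting $c$ stand in for the left side, and repeat until a trial reproduces all of $c$.

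The successful trial carries the computation on past $c$. If it stops at the $m$-th crossing of a new cut, then by induction it returns the next checkpoint. If the head comes back across the cut of $c$, then the sequence we must output is $c$ followed by this one crossing, and we already hold it. Different levels of the recursion discard different sides, so the induction is stated for an interval with a stored crossing sequence at each end. A trial can also stop at the far end of the interval, which finishes the call.

\paragraph{Space and running time.}
Each of the $O(k)$ levels stores a constant number of crossing sequences. If a trial reproduces $c$ with probability $q_c$, then $c$ costs $1/q_c$ trials in expectation, but it occurs with probability at most $q_c$. So the expected number of trials is at most the number of possible checkpoints.

\paragraph{Comparison with the original proof.}
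The plan of the proof comes from~\cite{CHW26b}. This includes the induction on a cap, the checkpoints and their product structure, rejection sampling, the cancellation of $q_c$, and the final time cutoff. There, the cap counts visits to cells, and a recursive call serves to test a uniformly guessed candidate for the next checkpoint. The guess becomes a constraint on the call and on its descendants. Most of that proof is spent on merging inherited constraints, recovering counters from timestamps, completing an interrupted visit, and showing that exactly one candidate passes.

We cap crossings of cuts and strengthen the induction hypothesis so that a call returns the crossing sequence where it stops. This removes candidates, inherited constraints, timestamps, and visit completion. The only test left is whether one list is a prefix of another.

\section{Fresh-Coin Simulation}

\paragraph{Basic definitions.}
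Fix $M$ and an input of length $n$. After scaling $T$ and $S$ by constants, $M$ takes at most $T$ steps and uses at most $S$ work cells. A \emph{configuration} gives the state, the work tape, and the positions of the input and work heads. The number of configurations is $W=2^{O(S+\log(n+2))}$. From now on, ``cell'' and ``head'' refer to the random tape. Put
\[
N=T+1,\qquad K=2k+2,\qquad
\lambda=k\bigl(S+\lceil\log(n+2)\rceil\bigr)+\lceil\log N\rceil .
\]

For $0\le w\le N$, \emph{cut $w$} separates cell $w$ from cell $w+1$. A \emph{record} describes a move of the head by its cut, its direction, and the configuration just after the move. A \emph{crossing sequence} consists of a cut and a possibly empty list of records at that cut, whose directions alternate and start with rightward. We write $c\preceq c'$ if $c$ is a prefix of $c'$.

Let $e$ be a record entering a cell $i\in\{1,\ldots,N\}$, and let $\beta$ be a bit. To define $\nxt(e,\beta)$, run $M$ from the configuration in $e$, with $\beta$ in cell $i$, and return the record of the first move of the head. If $M$ first halts, is about to exceed its space bound, or takes $T$ steps, return instead the rightward record at cut $i$ with the configuration reached. Thus $\nxt$ is always defined, and a machine that has halted drifts to the right.

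\paragraph{Organization of this section.}
Section~\ref{sec:exec} defines the distributions to be sampled, and Section~\ref{sec:alg} gives the sampler. Section~\ref{sec:correct} shows that it is exact. Section~\ref{sec:cost} bounds its cost and proves Theorem~\ref{thm:main}.

\subsection{Capped Executions in a Box}\label{sec:exec}

\begin{definition}[Box]
A \emph{box} is a pair $B=(a,b)$, where $a$ is a crossing sequence of odd length at a cut $u$, and $b$ is a crossing sequence of even length at a cut $v>u$. The cuts $u,v$ are its \emph{walls}, and $a,b$ are their \emph{scripts}. Its \emph{cells} are $u+1,\ldots,v$, and its \emph{inner cuts} are $u+1,\ldots,v-1$.
\end{definition}

\begin{definition}[Capped Execution]
Let $m\ge1$, and let $z$ assign a bit to each cell of $B=(a,b)$. (Bits in other cells are ignored.) The \emph{$m$-execution} of $B$ on $z$ is a list of records. It starts with the first record of $a$ and grows by the following rules, where $e$ is the latest record.
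\begin{enumerate}
\item[(E1)] If $e$ is the $m$-th record at some inner cut, stop.
\item[(E2)] Otherwise, if $e$ enters a cell $i$ of $B$, append $\nxt(e,z_i)$.
\item[(E3)] Otherwise $e$ leaves $B$ through a wall. If the records listed so far at this wall form a prefix of its script, append the next record of the script. If they do not, stop.
\end{enumerate}
Its \emph{report} is $\Exec_m(B,z)=(\ell,c,r)$. Here $\ell$ and $r$ list its records at the left and right walls, and $c$ lists its records at the cut where it stops.
\end{definition}

A nonempty script ends with a record entering $B$. So the next record required in (E3) exists, and it brings the head back through the same wall. It follows that $\ell,c,r$ are crossing sequences. The execution is finite, since an inner cut is crossed at most $m$ times and a wall at most once more than the length of its script. Either $c$ lies at a wall and equals $\ell$ or $r$, or $c$ lies at an inner cut and has length $m$.

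Let $B^*$ be the box with walls $0$ and $N$ whose right script is empty and whose left script is a single record carrying the initial configuration of $M$.

\begin{lemma}\label{lem:initial}
For every $z\in\{0,1\}^N$, the middle entry of $\Exec_K(B^*,z)$ is a single record carrying the halting configuration of $M$ on $z$.
\end{lemma}

\begin{proof}
The execution follows $M$, which stays within cells $1,\ldots,N$, and then carries the halting configuration rightward to cut $N$. Each time $M$ crosses a cut, it begins a visit to one of the two adjacent cells. Counting the final drift, an inner cut is therefore crossed at most $2k+1<K$ times, and (E1) never applies.
\end{proof}

\subsection{The Recursive Sampling Algorithm}\label{sec:alg}

A $1$-execution stops on crossing any inner cut, so it reads only the leftmost cell of its box. Accordingly, $\Sampler_1(B)$ draws one fresh bit for that cell and returns the resulting report. For $m\ge1$ we use the following procedure, in which every call uses fresh coins.

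\paragraph{$\Sampler_{m+1}(a,b)$.}
\begin{enumerate}
\item Set $B\gets(a,b)$ and $(\ell,c,r)\gets\Sampler_m(B)$.
\item While $c$ lies at an inner cut of $B$:
  \begin{itemize}
  \item If $m$ is odd, set $B\gets(c,b)$ and repeat $(\ell',c',r)\gets\Sampler_m(B)$ until $c\preceq\ell'$.
  \item If $m$ is even, set $B\gets(a,c)$ and repeat $(\ell,c',r')\gets\Sampler_m(B)$ until $c\preceq r'$.
  \item Set $c\gets c'$.
  \end{itemize}
\item Return $(\ell,c,r)$.
\end{enumerate}
On entering the loop body, $c$ has length $m$, so the new $B$ is again a box, with fewer cells.

\subsection{Correctness}\label{sec:correct}

We write the analysis of $\Sampler_{m+1}$ for odd $m$. For even $m$, exchange left and right throughout. An execution always starts at the left wall, but this only decides which side of a cut acts first, and the proofs do not depend on that.

Fix the right script $b$. For a box $(c,b)$ with $|c|=m$, let $G_c$ be the set of assignments to its cells whose $m$-execution \emph{reproduces} $c$, meaning that the first entry $\ell'$ of the report satisfies $c\preceq\ell'$. Let $q_c$ be the fraction of assignments that lie in $G_c$.

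\begin{lemma}[Cut and Paste]\label{lem:cut}
Let $c$ be a crossing sequence of length $m$ at an inner cut $w$ of $B=(a,b)$. Fix $\ell$, and let $E$ be the set of assignments $z$ to the cells of $B$ for which $\Exec_m(B,z)$ has the form $(\ell,c,*)$.
\begin{enumerate}
\item[(i)] $E=F\times G_c$ for some set $F$ of assignments to the cells of $B$ left of $w$.
\item[(ii)] If $z\in E$ and $\Exec_{m+1}((c,b),z)=(\ell',c',r')$, then $\Exec_{m+1}(B,z)=(\ell,c',r')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) View the $m$-execution of $B$ as a conversation whose messages are the records at $w$. The left party holds $a$ and the bits left of $w$, and the right party holds $b$ and the other bits. What a party does in its turn, including stopping at one of its own cuts, depends only on what it holds and on the messages it has received. By induction on the number of messages, the conversation is $c$ exactly when each party, fed its incoming records of $c$, sends its outgoing records of $c$ without stopping earlier.

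For the right party this condition says that its bits lie in $G_c$, because the script $c$ feeds it precisely those records. Let $F$ contain the assignments for which the left party meets its condition and has produced $\ell$ at the left wall on sending the last record of $c$. That record ends the execution by (E1), so $E=F\times G_c$.

(ii) The $(m+1)$-execution of $B$ begins with the $m$-execution of $B$, which ends with the last record of $c$. As in (i), the records of this part at cuts $\ge w$ form an initial segment of the $(m+1)$-execution of $(c,b)$. After these initial parts, the two executions have the same latest record and the same crossing sequences at all cuts $\ge w$. They therefore continue identically until both stop at a cut right of $w$, or until the head crosses $w$ again. In the latter case both stop as well, the first by (E1) and the second by (E3). In neither case is the left wall of $B$ crossed again.
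\end{proof}

\begin{lemma}[Exact Sampling]\label{lem:exact}
For every $m\ge1$ and every box $B$, the call $\Sampler_m(B)$ halts with probability $1$, and its output is distributed as $\Exec_m(B,z)$ for uniform $z$. Moreover, $\Sampler_{m+1}(B)$ makes at most $1+NW^m$ calls to $\Sampler_m$ in expectation.
\end{lemma}

\begin{proof}
We saw in Section~\ref{sec:alg} that $\Sampler_1$ is exact. Assume that $\Sampler_m$ is exact on all boxes, and consider $\Sampler_{m+1}$ on $B_0=(a,b)$.

\medskip\noindent\emph{A fixed tape.}
Given $z$, define the \emph{reference sequence} of reports by
\[
(\ell_j,c_j,r_j)=\Exec_m(B_{j-1},z)\qquad(j=1,2,\ldots).
\]
If $c_j$ lies at an inner cut of $B_{j-1}$, call it a \emph{checkpoint} and continue with $B_j=(c_j,b)$. Otherwise end the sequence and set $t=j$. The boxes shrink, so $t\le N$. The last execution stops at a wall and is unchanged if its cap is raised to $m+1$. Applying Lemma~\ref{lem:cut}(ii) to $B_{t-2},\ldots,B_0$ in turn gives
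\begin{equation}\label{eq:assemble}
\Exec_{m+1}(B_0,z)=(\ell_1,c_t,r_t).
\end{equation}
The sampler assembles its output from its first and last accepted reports in the same way. (The report from Step~1 counts as accepted.)

\medskip\noindent\emph{A uniform tape.}
Let $z$ be uniform, and put $H_j=(\ell_1,c_1,\ldots,\ell_j,c_j)$. Note that $H_j$ determines whether $j=t$. We claim:
\begin{center}
given any possible value of $H_j$ with $j<t$, the bits in $B_j$ are uniform on $G_{c_j}$.
\end{center}
By induction on $j$, given $H_{j-1}$ the bits in $B_{j-1}$ are uniform on a set $G$. This set contains all assignments if $j=1$, and it is $G_{c_{j-1}}$ otherwise. Fixing $(\ell_j,c_j)$ as well intersects $G$ with the set $F\times G_{c_j}$ from Lemma~\ref{lem:cut}(i). Membership in $G$ is determined by $\ell_j$, and the intersection is nonempty, so $F\times G_{c_j}\subseteq G$. The bits are thus uniform on this product, which proves the claim.

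Consequently, given $H_j$, the next reference report is distributed as the report of the $m$-execution of $B_j$ on uniform bits, conditioned on reproducing $c_j$. This condition has probability $q_{c_j}>0$. Since $\Sampler_m$ is exact, the repeat loop at $c_j$ samples the same conditional distribution. It ends with probability $1$, after $1/q_{c_j}$ calls in expectation. By induction on $j$, each value of $(H_j,r_j)$ has the same probability for the accepted reports of the sampler as for the reference sequence. Summing over the values at which the sequence ends and using~\eqref{eq:assemble} shows that $\Sampler_{m+1}$ is exact.

\medskip\noindent\emph{The number of calls.}
A given $c$ is a checkpoint of the reference sequence at most once, since the boxes shrink. By Lemma~\ref{lem:cut}(i), this requires the bits in $(c,b)$ to lie in $G_c$, so it has probability at most $q_c$. The checkpoints of the sampler have the same distribution. There are at most $NW^m$ sequences of length $m$ at inner cuts, so the expected number of calls is at most
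\[
1+\sum_{c\,:\,q_c>0}q_c\cdot\frac1{q_c}\le1+NW^m.\qedhere
\]
\end{proof}

\subsection{Space, Expected Time and Truncation}\label{sec:cost}

\begin{lemma}[Space and Expected Time]\label{lem:cost}
The call $\Sampler_K(B^*)$ always stays within space $O(k\lambda)$, and its expected running time is $2^{O(k\lambda)}$.
\end{lemma}

\begin{proof}
Every script in the recursion has length at most $K$, so every crossing sequence has length at most $K+1$. Storing its cut once, followed by its configurations, takes $O(\lambda)$ bits. Each call keeps a constant number of such sequences and reuses this storage between trials. A call to $\Sampler_1$ evaluates $\nxt$ only $O(K)$ times, each time in space $O(\lambda)$ and time $2^{O(\lambda)}$. The recursion has depth $K$, so the total space is $O(k\lambda)$.

Let $h=2^{O(\lambda)}$ bound the time of $\Sampler_1$ and the copying and comparing associated with any one call. Let $\tau_m$ be the largest expected time of $\Sampler_m$ on a box with scripts of length at most $K$. Whether the $i$-th recursive call is made, and on which box, is decided before its coins are tossed. Hence Lemma~\ref{lem:exact} gives
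\[
\tau_1\le h,\qquad \tau_{m+1}\le(1+NW^m)(\tau_m+h)\quad(m<K).
\]
Since $NW^K=2^{O(\lambda)}$ and $K=O(k)$, we get $\tau_K=2^{O(k\lambda)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The machine $M'$ first computes $k,S,T$. All we need from constructibility is that this takes space $O(\lambda)$, and hence time $2^{O(\lambda)}$. Choose a constant $C$ such that $A=2^{Ck\lambda}$ bounds the expected time in Lemma~\ref{lem:cost}. Then $M'$ runs $\Sampler_K(B^*)$ for at most $A\cdot2^{\lceil\log(1/\varepsilon)\rceil}$ steps. If the sampler finishes, $M'$ gives the output found in the middle entry of the report. Otherwise it gives a fixed output.

The sampler uses randomness only by drawing one fresh bit in each call to $\Sampler_1$, so $M'$ is read-once. By Lemmas~\ref{lem:initial} and~\ref{lem:exact}, without the cutoff its output would be distributed exactly as that of $M$. By Markov's inequality the cutoff is reached with probability at most $\varepsilon$, which bounds the total variation distance.

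The step counter takes $O(k\lambda+\log(1/\varepsilon))$ bits. Keep its low-order end next to the sampler's work space, so that updating it costs amortized time $O(k\lambda)$ per step. Thus $M'$ always uses space $O(k\lambda+\log(1/\varepsilon))$ and time $2^{O(k\lambda)}/\varepsilon$. Finally, $k\lambda=O(k^2(S+\log(n+T)))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Every read-once machine is locally read-$1$, which gives one inclusion. For the other, the running time is at most $T=2^{C'S}$ for some integer constant $C'$. This $T$ is computable in space $O(S)$, and $\lambda=\Theta(S)$, so the preceding proof applies. With $\varepsilon=1/12$ it gives a read-once machine with space $O(S)$, time $2^{O(S)}$, and error at most $5/12$. The majority of a constant number of independent runs has error at most $1/3$.
\end{proof}

\section*{Statement of AI use}

This paper, including its proofs, was written by an AI system (Claude). The proofs have not been checked with a proof assistant.

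\end{document}
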